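\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\textup{id}}
\newcommand{\euc}{g_{\mathrm{euc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title[Ricci flow with continuous initial metric]{Ricci flow with continuous initial metric: sharp conditions for existence and curvature preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
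We study the Ricci flow from continuous metrics on compact manifolds, with or without boundary. For a Dini continuous metric, we construct a Ricci flow which attains it up to a $C^1$ diffeomorphism. On a closed manifold, we prove that the flow preserves invariant curvature conditions, such as scalar curvature lower bounds, PIC, PIC1 and PIC2, when they hold initially only in the sense of distributions. It suffices that the metric be Dini continuous and in $W^{1,2}$, or continuous and in $W^{1,p}$ for some $p>2$. These hypotheses are sharp. For every modulus of continuity which is not Dini, both results fail, and the positive mass theorem fails for $W^{1,2}$ metrics with that modulus. For a smooth metric on a manifold with boundary, we find the necessary and sufficient boundary condition for a curvature condition to be preserved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

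This article concerns Ricci flows whose initial metric is not differentiable. Many applications of Ricci flow, beginning with Hamilton's \cite{Ham82,Ham86}, rest on the preservation of a curvature condition. Examples are nonnegative curvature operator and the conditions PIC, PIC1 and PIC2; see \cite{Bre}. For a rough metric there are two questions. In what sense does the flow attain the metric, and which curvature conditions does it inherit?

Both questions arise on manifolds with boundary, where the flow was studied by Shen \cite{Sh} and Gianniotis \cite{Gian}, among others. The double of a smooth metric is in general only Lipschitz. Chow \cite{Chow} proved that for a $C^\alpha$ metric $g_0$ on a closed manifold and any $\beta<\alpha$, there is a Ricci flow starting from $\psi^*g_0$, where $\psi$ is a $C^{1,\beta}$ diffeomorphism. He proved uniqueness in a weighted H\"older space. By doubling, he obtained a flow with totally geodesic boundary from any smooth metric, and showed that it preserves five positivity conditions under convexity assumptions on the boundary. Related gluing results are due to Schlichting \cite{Sch}.

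Every continuous metric can be evolved by the Ricci-DeTurck flow, by Simon \cite{Sim}; see also \cite{KL}. Burkhardt-Guim \cite{BG} showed that the associated Ricci flow is unique up to diffeomorphism. We call it the \emph{canonical flow}. It attains the initial metric only after a time-dependent change of coordinates. Curvature is defined as a distribution for metrics in $L^\infty\cap W^{1,2}$ \cite{GT,LL}. Jiang, Sheng and Zhang \cite{JSZ} proved that distributional lower bounds on scalar curvature are preserved for $W^{1,p}$ metrics with $p>n$, where $n$ is the dimension; see \cite{LLiu} for Morrey-type hypotheses. The best Sobolev exponent known to us is due to Lee, Litzinger and Simon \cite{LLS}, who treat $L^\infty\cap W^{1,n}$. Their exponent is optimal for discontinuous metrics, by the high-dimensional examples of Cecchini, Frenck and Zeidler \cite{CFZ}.

We show that for continuous metrics the critical exponent is $2$ in every dimension $n\geq3$, and that a single condition on the modulus of continuity decides both questions. A modulus $\omega$ is \emph{Dini} if $\int_0^1\omega(s)s^{-1}ds<\infty$. In that case we put
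\[
\omega^*(r)=\int_0^r\frac{\omega(s)}{s}\,ds+r\int_r^1\frac{\omega(s)}{s^2}\,ds .
\]

\begin{mtheorem}
Let $M$ be a closed manifold, $\omega$ a Dini modulus and $g_0\in C^\omega(M)$ a Riemannian metric. There are a smooth Ricci flow $G(t)$ on $M\times(0,T]$ and a $C^1$ diffeomorphism $\psi$ such that $G(t)\to\psi^*g_0$ uniformly as $t\to0$, and the following holds.
\begin{itemize}
\item[(i)] $|Rm(G(t))|\leq K\omega(\sqrt t)/t$, and $d\psi\in C^{\omega^*}$.
\item[(ii)] If $\omega(r)=r^\alpha$ with $0<\alpha<1$, then $\psi\in C^{1,\alpha}$ and
\[
\|G\|_{C^{\alpha,\alpha/2}(M\times[0,T])}\leq K,\qquad |\hat\nabla^kG(t)|\leq K_k\,t^{(\alpha-k)/2}\quad(k\geq1).
\]
\item[(iii)] Let $G'(t)$ be any smooth Ricci flow converging uniformly to $(\psi')^*g_0$, where $\psi'$ is a $C^1$ diffeomorphism. Then $\varphi=\psi^{-1}\circ\psi'$ is smooth and $G'(t)=\varphi^*G(t)$ while both flows exist.
\end{itemize}
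The constants $T,K,K_k$ depend only on $\omega$, a background metric $\hat g$, and bounds for $\|g_0\|_{C^\omega}$ and $\|g_0^{-1}\|_{C^0}$.
\end{mtheorem}

Part (ii) is the endpoint $\beta=\alpha$ of \cite[Main Theorem 1]{Chow}. Part (iii) needs no a priori estimate on $G'$; it is a direct consequence of \cite{BG}.

By an \emph{invariant curvature condition} we mean a set $\cC=\kappa I+\cK$ of algebraic curvature tensors which is preserved by Hamilton's ODE. Here $\kappa\in\R$, $I$ is the curvature tensor of the unit sphere, and $\cK$ is a closed convex $O(n)$-invariant cone. This includes all constant lower bounds on scalar curvature, nonnegative curvature operator, and the weak PIC, PIC1 and PIC2 conditions. The distributional meaning of $Rm\in\cC$ is given in Definition \ref{def:weak}.

\begin{mtheorem}
Let $g_0$ be a continuous metric on a closed manifold, and suppose that either
\begin{itemize}
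\item[(a)] $g_0$ is Dini continuous and $g_0\in W^{1,2}$, or
\item[(b)] $g_0\in W^{1,p}$ for some $p>2$.
\end{itemize}
Let $\cC$ be an invariant curvature condition. Then the canonical flow satisfies $Rm(G(t))\in\cC$ for all $t>0$ if and only if $Rm(g_0)\in\cC$ in the sense of distributions.
\end{mtheorem}

Thus H\"older metrics need no hypothesis beyond the one used to define their curvature. The proof also extends the closed case of \cite{LLS} from scalar curvature to all invariant curvature conditions; see Remark \ref{rem:LLS}.

It is natural to hope that Main Theorem 2 holds on all of $C^0\cap W^{1,2}$. This is false, and the Dini condition cannot be weakened in either theorem.

\begin{mtheorem}
Let $\omega$ be any modulus which is not Dini.
\begin{itemize}
\item[(i)] For $n\geq2$ there is a metric $g_0\in C^\omega(\T^n)$ such that no smooth Ricci flow converges uniformly to $\psi^*g_0$, for any $C^1$ diffeomorphism $\psi$.
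\item[(ii)] For $n\geq3$ there is a metric in $C^\omega\cap W^{1,2}(\T^n)$ with nonnegative distributional scalar curvature whose canonical flow satisfies $\min R(G(t))\to-\infty$ as $t\to0$.
\item[(iii)] For $n\geq3$ there is an asymptotically flat metric in $C^\omega\cap W^{1,2}_{\mathrm{loc}}(\R^n)$ with zero distributional scalar curvature and negative ADM mass.
\end{itemize}
The metrics in \textup{(ii)} and \textup{(iii)} are smooth and locally conformally flat outside a Cantor set.
\end{mtheorem}

Finally we turn to manifolds with boundary. Let $\nu$ be the unit normal and $A$ the second fundamental form, with the sign that makes it positive for a Euclidean ball. Let $A^\sharp$ be the algebraic curvature tensor with $A^\sharp(X,\nu,Y,\nu)=A(X,Y)$ for tangential $X,Y$, and which vanishes when at least three arguments are tangential.

\begin{mtheorem}
Let $g_0$ be a Dini continuous metric on a compact manifold with boundary. There is a pair $(G,\psi)$ as in Main Theorem 1, satisfying \textup{(i)} and \textup{(ii)}, such that $\partial M$ is totally geodesic for $t>0$ and $G$ extends smoothly to the double. Statement \textup{(iii)} holds among flows which extend smoothly to the double.

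If $g_0$ is smooth and $\cC=\kappa I+\cK$ is an invariant curvature condition, then $Rm(G(t))\in\cC$ for all $t>0$ if and only if
\[
Rm(g_0)\in\cC\ \text{ on } M\qquad\text{and}\qquad A^\sharp\in\cK\ \text{ on }\partial M .
\]
\end{mtheorem}

In the five cases of \cite[Main Theorem 5]{Chow}, the condition $A^\sharp\in\cK$ is exactly the convexity assumption made there (Remark \ref{rem:five}). Those assumptions are therefore necessary.

The proof of Main Theorem 2 tests the curvature against a solution of a backward parabolic equation, an idea from \cite{JSZ}. That paper and \cite{LLS} use the scalar conjugate heat equation, whose solutions need not stay bounded as $t\to0$. We use the backward heat equation for tensors in the dual cone, whose solutions do. The price is an error term which is merely integrable, and we remove it with a differential inequality. The last step plays a power of $t$ against a curvature bound $o(1/t)$, as in \cite{BG,LT}. Our counterexample has a conformal factor which vanishes on the singular set. This is a known source of negative mass, as in the zero area singularities of Bray and Jauregui \cite{BJ}. The new point is that for a suitable Cantor set the metric becomes continuous and nondegenerate after a change of coordinates.

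Our examples prove sharpness for scalar curvature, and also for PIC when $n=4$. We do not know whether smaller cones, such as PIC1, are preserved for all metrics in $C^0\cap W^{1,2}$.

Section 3 contains the estimates for the flow, Section 4 the preservation argument, and Section 5 the counterexample. The Main Theorems are proved in Section 6.

\section{Definition and Notation}

In Sections 2, 3 and 4, $M$ is a closed $n$-manifold with a smooth metric $\hat g$ and Levi-Civita connection $\hat\nabla$. The symbol $*$ denotes a contraction of tensors, $R$ is the scalar curvature, and $Rm(X,Y,X,Y)$ is positive on the round sphere.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$, normalized by $\omega(1)=1$. Then $\omega(r)/r$ is nonincreasing, and $\omega(r)\geq r$ for $r\leq1$. The space $C^\omega$ consists of the bounded tensors whose components in a fixed finite atlas satisfy $|u(x)-u(y)|\leq C\omega(|x-y|)$. Every continuous metric on $M$ lies in some $C^\omega$.

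Let $u^r$ be the mollification of $u\in C^\omega$ at scale $r$, defined with a partition of unity. Then
\begin{equation}\label{eq:moll}
|u^r-u|\leq C\omega(r),\qquad |\hat\nabla^ku^r|\leq C_k\,\omega(r)r^{-k}\quad(k\geq1).
\end{equation}
If $u\in W^{1,p}$ with $p<\infty$, then $u^r\to u$ in $W^{1,p}$.

\begin{lemma}\label{lem:mod}
Let $Z$ be a closed subset of a convex set in $\R^n$ and $d=\dist(\cdot,Z)$. Suppose that $u$ is bounded, and locally Lipschitz off $Z$ with $|Du|\leq C\omega(d)/d$. Suppose also that $|u(x)-u(z)|\leq C\omega(|x-z|)$ for all $x$ and all $z\in Z$. Then $u\in C^\omega$.
\end{lemma}

\begin{proof}
If $|x-y|\geq d(x)/2$, compare $u(x)$ and $u(y)$ with the value at a point of $Z$ nearest to $x$. Otherwise integrate $Du$ along the segment, and use that $\omega(r)/r$ is nonincreasing.
\end{proof}

Along a Ricci flow we have $D_tRm=\Delta Rm+Q(Rm)$, where $Q$ is quadratic and $D_t$ is the time derivative in Uhlenbeck's evolving orthonormal frames \cite{Ham86,Bre}. Hamilton's ODE is $\dot S=Q(S)$. Fix an invariant curvature condition $\cC=\kappa I+\cK$, and let $\cK^*$ be the cone of all $U$ with $\langle S,U\rangle\geq0$ for every $S\in\cK$. Put
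\begin{equation}\label{eq:ell}
\ell(S)=\dist(S,\cC)=\max\{-\langle S-\kappa I,U\rangle:\ U\in\cK^*,\ |U|\leq1\}.
\end{equation}

For a metric $g$, the map $b_g=(\hat g^{-1}g)^{-1/2}$ is an isometry $(TM,\hat g)\to(TM,g)$. We regard elements of $\cK^*$ as contravariant tensors, on which $b_g$ acts. For smooth $g$ and $V$, one integration by parts gives
\begin{align}\label{eq:pair}
\cR(g,V)&:=\int_M\langle Rm(g)-\kappa I_g,\,b_gV\rangle\,dv_g\\
&\phantom{:}=\int_M\big(P_1*\hat\nabla g*\hat\nabla V+P_2*\hat\nabla g*\hat\nabla g*V+P_0*V\big)\,dv_{\hat g},\notag
\end{align}
where the $P_i$ are smooth functions of $(x,g(x))$. The second line makes sense whenever $g,g^{-1},V\in L^\infty\cap W^{1,2}$.

\begin{definition}\label{def:weak}
We say that $Rm(g)\in\cC$ \emph{in the sense of distributions} if $\cR(g,V)\geq0$ for every smooth $V$ with values in the cone $\cK^*$ determined by $\hat g$.
\end{definition}

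By mollification in orthonormal frames, one may equally allow all such $V$ in $L^\infty\cap W^{1,2}$. Hence the definition does not depend on $\hat g$. For scalar curvature, $\cR$ is the pairing of \cite{LL}. Dominated convergence gives the following.

\begin{lemma}\label{lem:cont}
Suppose that $g_j\to g$ in $W^{1,2}$, with $g_j$ and $g_j^{-1}$ uniformly bounded. Then $\cR(g_j,V)-\cR(g,V)\to0$, uniformly for $V$ in bounded subsets of $L^\infty\cap W^{1,2}$.
\end{lemma}

\section{Ricci Flow with Continuous Initial Metrics}

\subsection{Estimates for the Ricci-DeTurck flow}
Let $h$ be a smooth metric. In this section $\nabla$, norms and integrals refer to $h$. The Ricci-DeTurck flow is $\partial_tg=-2Ric(g)+\mathcal L_Wg$, where $W^k=g^{ij}(\Gamma(g)^k_{ij}-\Gamma(h)^k_{ij})$. With $\Box=\partial_t-\nabla_i(g^{ij}\nabla_j\,\cdot\,)$, it takes the form
\begin{equation}\label{eq:RDT}
\Box g=g^{-1}*g^{-1}*\nabla g*\nabla g+g^{-1}*g*Rm(h).
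\end{equation}
We use Simon's theorem \cite[Theorem 1.1]{Sim} for smooth data. There is $\varepsilon_0(n)>0$ such that, if $g(0)$ is smooth and $|g(0)-h|\leq\varepsilon_0$, then the solution exists on $[0,T]$ and
\begin{equation}\label{eq:Simon}
\tfrac12h\leq g\leq2h,\qquad|\nabla^kg|\leq C_kt^{-k/2}.
\end{equation}
Here $T$ and $C_k$ depend only on $n$ and bounds for $Rm(h)$ and its derivatives.

\begin{proposition}\label{prop:RDT}
Let $\omega$ be any modulus and $g_0\in C^\omega$ a metric. There are a smooth metric $h$ and a smooth solution $g$ of \eqref{eq:RDT} on $M\times(0,T]$ such that
\begin{equation}\label{eq:omega}
|g(t)-g_0|+t^{k/2}|\nabla^kg(t)|\leq C_k\,\omega(\sqrt t)\qquad(k\geq1).
\end{equation}
If $g_0\in W^{1,p}$ with $2\leq p<\infty$, then $\|\nabla g(t)\|_{L^p}$ is bounded, $g(t)\to g_0$ in $W^{1,2}$, and $\int_0^T\!\int_M|Rm(g)|^2<\infty$.
\end{proposition}

\begin{proof}
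Let $\varepsilon=\varepsilon(n)\leq\varepsilon_0$ be small. Choose $r_0\leq\frac12$ so that $h=g_0^{r_0}$ satisfies $|g_0^r-h|\leq\varepsilon/4$ for all $r\leq r_0$. We first let $g$ be the solution with $g(0)=g_0^s$, where $s\leq r_0$, and we take $T\leq r_0^2$. No constant below depends on $s$, and $C_n$ depends only on $n$.

\smallskip\noindent\underline{Step 1.}
Let $\bar g$ be a smooth time-independent metric and $e=g-\bar g$. By \eqref{eq:RDT}, $|\Box e|\leq C_n(|\nabla e|^2+|\nabla\bar g|^2+|\nabla^2\bar g|)+C$. Hence, wherever $|e|\leq\varepsilon$,
\begin{equation}\label{eq:e}
\Box|e|^2\leq-\tfrac12|\nabla e|^2+C|e|\,(1+|\nabla\bar g|^2+|\nabla^2\bar g|).
\end{equation}
With $\bar g=h$, the maximum principle gives $|g-h|\leq\varepsilon/2$ after decreasing $T$.

Now take $\bar g=g_0^r$ with $s\leq r\leq\sqrt T$. Then $|e|\leq\varepsilon$. By \eqref{eq:moll}, $|e(0)|\leq C\omega(r)$ and $\Box|e|^2\leq C|e|\,\omega(r)r^{-2}$. So $|e|\leq C\omega(r)$ for $t\leq r^2$. On $[r^2/2,r^2]$ we view \eqref{eq:RDT} as a linear system
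\[
\partial_te=g^{ij}\nabla_i\nabla_je+g^{-1}*g^{-1}*\nabla g*\nabla e+J,
\]
where $J=g^{ij}\nabla_i\nabla_j\bar g+g^{-1}*g^{-1}*\nabla g*\nabla\bar g+g^{-1}*g*Rm(h)$. Rescale parabolically by $r$. By \eqref{eq:Simon} and \eqref{eq:moll}, all derivatives of the coefficients are then bounded, and all derivatives of the source are $O(\omega(r))$. Interior Schauder estimates give $|\nabla^ke(r^2)|\leq C_k\omega(r)r^{-k}$. This proves \eqref{eq:omega} for $t\geq s^2$. A subsequence converges smoothly on $M\times(0,T]$ as $s\to0$, and the limit satisfies \eqref{eq:omega}.

\smallskip\noindent\underline{Step 2.}
We return to the smooth solutions and use a weight of the kind introduced in \cite{Shi,Sim}. Put $f=1+|\nabla g|^2$ and $\Phi=1+\varepsilon^{-1}|g-h|^2\in[1,2]$. Differentiating \eqref{eq:RDT} and using \eqref{eq:e}, we get
\[
\Box f\leq-\tfrac12|\nabla^2g|^2+C_nf^2+Cf,\qquad\Box\Phi\leq-\tfrac1{2\varepsilon}f+C .
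\]
Also $|\nabla\Phi||\nabla f|\leq4f|\nabla^2g|$. If $\varepsilon(n)$ is small, it follows that
\begin{equation}\label{eq:Phif}
\Box(\Phi f)\leq-\tfrac14|\nabla^2g|^2-f^2+C .
\end{equation}
Since $\Box$ is in divergence form, $\frac d{dt}\int(\Phi f)^{q}\leq Cq\int(\Phi f)^{q-1}$ for $q\geq1$. The choice $q=p/2$ bounds $\|\nabla g(t)\|_{L^p}$. Integrating \eqref{eq:Phif} gives
\[
\int_M\Phi f\,(t)+\int_0^t\!\!\int_M\big(\tfrac14|\nabla^2g|^2+f^2\big)\leq\int_M\Phi f\,(0)+Ct .
\]
Both estimates pass to the limit $s\to0$, and the second bounds $\int\!\!\int|Rm|^2$. For the limit flow, $\Phi(t)\to\Phi(0)$ uniformly, so
\[
\limsup_{t\to0}\int_M\Phi(0)|\nabla g(t)|^2\leq\int_M\Phi(0)|\nabla g_0|^2 .
\]
Thus the weak convergence $\nabla g(t)\rightharpoonup\nabla g_0$ in $L^2$ is strong.
\end{proof}

\subsection{The Ricci flow}
Define diffeomorphisms $\psi_t$ by
\begin{equation}\label{eq:ODE}
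\partial_t\psi_t=-W(\psi_t,t),\qquad\psi_T=\id .
\end{equation}
Then $G(t)=\psi_t^*g(t)$ is a Ricci flow. Since $|W|\leq Ct^{-1/2}$, the maps $\psi_t$ converge uniformly to a continuous surjection $\psi$.

A \emph{regularizing Ricci flow} from $g_0$ is a smooth Ricci flow $G$ on $M\times(0,T]$ together with a map $\chi$, such that some smooth family of diffeomorphisms satisfies $\chi_t\to\chi$ and $(\chi_t)_*G(t)\to g_0$ uniformly. The pair $(G,\psi)$ above is one. It is the canonical flow, by the following result.

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm:BG}
If $(G,\chi)$ and $(G',\chi')$ are regularizing Ricci flows from the same continuous metric on a closed manifold, then there is a smooth diffeomorphism $\varphi$ with $G'(t)=\varphi^*G(t)$ and $\chi'=\chi\circ\varphi$.
\end{theorem}

\begin{lemma}\label{lem:gauge}
If $\omega$ is Dini, then $\psi_t\to\psi$ in $C^1$, $\psi$ is a $C^1$ diffeomorphism, and $d\psi\in C^{\omega^*}$. If $\omega(r)=r^\alpha$ with $0<\alpha<1$, then $\|\psi_t\|_{C^k}\leq C_kt^{(\alpha+1-k)/2}$ for $k\geq2$.
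\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space and extend $W$ to a tubular neighborhood. By \eqref{eq:omega}, $|D^jW|\leq C_j\,\omega(\sqrt t)\,t^{-(j+1)/2}$. The Dini condition says that this bound is integrable in time for $j=1$. Gr\"onwall's lemma, applied to the derivative of \eqref{eq:ODE}, bounds $d\psi_t$ and its inverse. It then gives
\[
\|d\psi_t-d\psi\|_{C^0}\leq C\int_0^{\sqrt t}\frac{\omega(s)}s\,ds,\qquad\|\psi_t\|_{C^2}\leq C\int_{\sqrt t}^1\frac{\omega(s)}{s^2}\,ds ,
\]
where the second bound comes from differentiating \eqref{eq:ODE} twice. So $\psi$ is $C^1$, bi-Lipschitz and onto. Taking $t=d(x,y)^2$ yields $|d\psi(x)-d\psi(y)|\leq C\omega^*(d(x,y))$.

For $\omega(r)=r^\alpha$ we use induction on $k$. The derivative $\partial_tD^k\psi_t$ is the sum of $-DW\cdot D^k\psi_t$ and of terms $D^jW*D^{i_1}\psi_t*\dots*D^{i_j}\psi_t$ with $j\geq2$ and $i_1+\dots+i_j=k$. Each of the latter is at most $Ct^{(\alpha-1-j)/2}t^{(j-k)/2}=Ct^{(\alpha-1-k)/2}$. Integrating from $t$ to $T$ proves the claim, since $\alpha+1-k<0$.
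\end{proof}

\section{Preservation of Curvature Conditions}

In this section $g_0$ need not be continuous.

\begin{proposition}\label{prop:pres}
Let $g$ be a smooth solution of \eqref{eq:RDT} on $M\times(0,T]$, with $g$ and $g^{-1}$ bounded. Assume that
\begin{equation}\label{eq:hyp}
g(t)\to g_0\ \text{ in }W^{1,2},\qquad\int_0^T\!\!\int_M|Rm|^2<\infty .
\end{equation}
Assume also one of the following:
\begin{itemize}
\item[(a)] $\int_0^T\sup_M|Rm|\,dt<\infty$;
\item[(b)] $g(t)$ is bounded in $W^{1,p}$ for some $p>2$, and $t^{k/2}\sup_M|\hat\nabla^kg|\to0$ as $t\to0$ for $k=1,2,3$.
\end{itemize}
Then $Rm(g(t))\in\cC$ for all $t>0$ if and only if $Rm(g_0)\in\cC$ in the sense of distributions.
\end{proposition}

We work with the Ricci flow $G(t)=\psi_t^*g(t)$, to which $\nabla$, $\Delta$ and integrals now refer. Put
\[
m(t)=\int_M\ell(Rm(t)).
\]
This function is locally Lipschitz on $(0,T]$.

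\begin{lemma}\label{lem:zero}
If \eqref{eq:hyp} holds and $Rm(g_0)\in\cC$ in the sense of distributions, then $m(t)\leq C\int_0^t\int_M(1+|Rm|^2)$. In particular $m(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Fix $t$ and a smooth section $U(t)$ of $\cK^*$ with $|U(t)|\leq1$. Solve the backward heat equation
\[
D_sU=-\Delta U\qquad\text{on } M\times(0,t].
\]
The set $\cK^*\cap\{|U|\leq1\}$ is closed, convex and $O(n)$-invariant. By Hamilton's maximum principle \cite{Ham86}, $U(s)$ takes values in it for all $s$.

Commuting derivatives gives $D_s\nabla U=-\Delta\nabla U+Rm*\nabla U+\nabla Rm*U$. We integrate the last term by parts and use $|U|\leq1$:
\[
\frac d{ds}\int|\nabla U|^2\geq2\int|\nabla^2U|^2-C\int|Rm|\big(|\nabla U|^2+|\nabla^2U|\big).
\]
Another integration by parts gives $\int|\nabla U|^4\leq C\int|\nabla U|^2|\nabla^2U|$, and hence $\int|\nabla U|^4\leq C\int|\nabla^2U|^2$, with $C=C(n)$. Therefore
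\[
\frac d{ds}\int|\nabla U|^2\geq-C\int|Rm|^2 .
\]
By \eqref{eq:hyp}, $\int|\nabla U(s)|^2$ stays bounded as $s\to0$.

Let $V_s=b_{g(s)}^{-1}(\psi_s)_*U(s)$. This is an admissible test section in Definition \ref{def:weak}. Since $g(s)$ is bounded in $W^{1,2}$ as $s\to0$, so is $V_s$, and $V_s$ is also bounded in $L^\infty$. We have $\cR(g_0,V_s)\geq0$, so Lemma \ref{lem:cont} gives
\[
\liminf_{s\to0}\int\langle Rm-\kappa I,U\rangle(s)=\liminf_{s\to0}\cR(g(s),V_s)\geq0 .
\]
On the other hand,
\[
\frac d{ds}\int\langle Rm-\kappa I,U\rangle=\int\big\langle Q(Rm)-R\,(Rm-\kappa I),\,U\big\rangle\geq-C\int(1+|Rm|^2).
\]
Hence $-\int\langle Rm-\kappa I,U\rangle(t)\leq C\int_0^t\int(1+|Rm|^2)$, with $C$ independent of $U$. By \eqref{eq:ell} and a partition of unity, the supremum of the left side over all $U(t)$ is $m(t)$.
\end{proof}

\begin{lemma}\label{lem:growth}
For almost every $t$, we have $m'(t)\leq C\int_M(1+|Rm|)\,\ell(Rm)$.
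\end{lemma}

\begin{proof}
Let $S\notin\cC$, and let $\pi S$ be the nearest point of $\cC$. Then $D\ell(S)=(S-\pi S)/\ell(S)$. Invariance of $\cC$ gives $\langle S-\pi S,Q(\pi S)\rangle\leq0$. Since $Q$ is quadratic,
\[
D\ell(S)[Q(S)]\leq|Q(S)-Q(\pi S)|\leq C(1+|S|)\,\ell(S).
\]
At points of $\cC$ where $\ell$ is differentiable, $D\ell=0$. Let $\ell_\epsilon$ be the convolution of $\ell$ with a radial mollifier of radius $\epsilon\leq1$. It is smooth, convex and $O(n)$-invariant, and $D\ell_\epsilon(S)[Q(S)]\leq C(1+|S|)(\ell(S)+\epsilon)$. Thus
\[
(\partial_t-\Delta)\,\ell_\epsilon(Rm)\leq C(1+|Rm|)(\ell(Rm)+\epsilon).
\]
Integrate over space and time, using $\partial_tdv=-R\,dv$, and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pres}]
If $Rm(g(t))\in\cC$ for all $t$, then Lemma \ref{lem:cont} gives the distributional condition for $g_0$. Conversely, assume that condition, so that $m(0+)=0$. In case (a), Lemma \ref{lem:growth} and Gr\"onwall's lemma give $m\equiv0$.

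In case (b) we first obtain a rate. Integration by parts and H\"older's inequality give
\[
\int|\hat\nabla^2g|^{2p}\,dv_{\hat g}\leq C\int|\hat\nabla g|^p|\hat\nabla^3g|^p\,dv_{\hat g}\leq Ct^{-3p/2}.
\]
Also $\int|\hat\nabla g|^{4p}\leq Ct^{-3p/2}$. Hence $\|1+|Rm|\|_{L^{2p}}\leq Ct^{-3/4}$. Since $\ell(Rm)\leq C/t$, Lemma \ref{lem:growth} and H\"older's inequality give
\[
m'\leq Ct^{-\frac34-\frac1{2p}}\,m^{1-\frac1{2p}} .
\]
This power of $t$ is integrable precisely because $p>2$. As $m(0+)=0$, we obtain
\[
m(t)\leq Ct^{(p-2)/2}.
\]
Next, $t\sup_M|Rm|\to0$, so Lemma \ref{lem:growth} gives $m'\leq\frac{p-2}{4t}\,m$ for small $t$. Thus $t^{-(p-2)/4}m(t)$ is nonincreasing for small $t$, and it tends to $0$ as $t\to0$. So $m$ vanishes for small $t$, and then for all $t$ by Gr\"onwall's lemma.
\end{proof}

\begin{remark}\label{rem:LLS}
For $n\geq3$, Chu and Lee \cite{CL} construct a Ricci-DeTurck flow from any metric with $g_0,g_0^{-1}\in L^\infty$ and $g_0\in W^{1,n}$. It satisfies \eqref{eq:hyp} and (b) with $p=n$; see \cite[Theorems 1.1 and 3.2]{CL} and \cite[Section 2]{LLS}. So on a closed manifold that flow also preserves every invariant curvature condition.
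\end{remark}

\section{A Scalar-Flat Metric with Negative Mass}

In this section $n\geq3$, the modulus $\omega$ is not Dini, and $B_0$ is the open unit ball of $\R^n$.

\begin{proposition}\label{prop:ex}
There are Cantor sets $E\subset B_0$ and $\tilde E\subset\R^n$, a continuous function $w:\R^n\to[0,1)$ and a diffeomorphism $F:\R^n\setminus E\to\R^n\setminus\tilde E$ with the following properties.
\begin{itemize}
\item[(1)] $w$ vanishes exactly on $E$ and is harmonic elsewhere. At infinity, $w=1-c|x|^{2-n}+O(|x|^{1-n})$ with $c>0$.
\item[(2)] $F$ is a dilation outside $B_0$, and $g=F_*(w^{4/(n-2)}\euc)$ extends to a metric in $C^\omega\cap W^{1,2}_{\mathrm{loc}}(\R^n)$.
\item[(3)] There are smooth functions $0\leq\eta_s\leq1$, vanishing near $\tilde E$, such that $\eta_s\to1$ almost everywhere and $\int|D\eta_s|^2\to0$ as $s\to0$.
\end{itemize}
\end{proposition}

We fix a large integer $L=L(n)$, and later a small $\delta=\delta(n)\in(0,1)$. The constants $C$, and those implicit in $\simeq$, depend only on $n$ and $L$. Put
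\[
r_k=L^{-k},\qquad\beta_k=\omega(r_k^{5/4}),\qquad\sigma_k=\sum_{j=0}^k\beta_j,\qquad\theta_k=\delta\,\frac{\beta_k}{\sigma_k}.
\]
Then $\beta_0=1$, $L^{-5/4}\leq\beta_{k+1}/\beta_k\leq1$ and $1\leq\sigma_{k+1}/\sigma_k\leq2$. Since $\omega$ is not Dini, $\sigma_k\to\infty$. Comparison with $\int dx/x$ gives
\begin{equation}\label{eq:theta}
\sum_{j=0}^\infty\theta_j=\infty,\qquad\sum_{j=0}^k\theta_j\leq\delta(1+\log\sigma_k).
\end{equation}

\begin{lemma}\label{lem:seq}
We have $\displaystyle\sigma_k\sum_{j=0}^k\theta_jL^{j-k}\leq C\delta\,\omega(r_k)$.
\end{lemma}

\begin{proof}
For $4k/5\leq j\leq k$ we have $\beta_j\leq\omega(r_k)$ and $\sigma_k/\sigma_j\leq1+k-j$. These terms contribute at most $C\delta\omega(r_k)$.

For the others, put $\Lambda=\omega(r_k)/r_k\geq1$, so that $\omega(r)\leq\Lambda r$ for $r\geq r_k$. Then
\[
\sigma_k\leq\sum_{j\leq k}\min(1,\Lambda L^{-j})\leq C(1+\log\Lambda),\qquad
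\sum_{j<4k/5}\beta_jL^j\leq\sum_{j\geq0}\min(L^j,\Lambda L^{-j/4})\leq C\Lambda^{4/5}.
\]
So they contribute at most $C\delta\Lambda L^{-k}=C\delta\omega(r_k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]\

\smallskip\noindent\underline{Step 1: the Cantor set.}
Let $P_k$ be the largest power of $2$ not exceeding $r_k^{2-n}\sigma_k^{1+\delta}/\beta_k$. Then $P_0=1$, and $N_k=P_{k+1}/P_k$ is an integer with
\[
2\leq\tfrac12L^{n-2}\leq N_k\leq8L^{n-3/4}.
\]
Put $a_k=r_k^{2-n}/P_k\simeq\beta_k\sigma_k^{-1-\delta}$. Comparison with $\int x^{-1-\delta}dx$ gives
\begin{equation}\label{eq:tail}
\sum_{j\geq k}a_j\simeq\delta^{-1}\sigma_k^{-\delta}\simeq a_k/\theta_k .
\end{equation}

The ball $B_0$ has generation $0$. To each ball $B=B(x_B,r_k)$ of generation $k$ we assign $N_k$ \emph{children} $B'=B(x_{B'},r_{k+1})$. Their centers lie in $B(x_B,r_k/4)$ and have mutual distances at least $10r_{k+1}$. This is possible for large $L$, since $N_k\leq8L^{n-3/4}$. We also take $L\geq24$, so the doubles of the children lie in $B(x_B,r_k/3)$.

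Let $E$ be the set of points lying in a ball of every generation, and put
\[
\Omega_B=\overline B\setminus\bigcup_{B'}B' ,
\]
the union being over the children of $B$. These sets cover $\overline{B_0}\setminus E$. On $\Omega_B$ we have $r_{k+1}/2\leq\dist(\cdot,E)\leq2r_k$. Any two points of $\Omega_B$ are joined within $\Omega_B$ by a path of length at most $Cr_k$.

\smallskip\noindent\underline{Step 2: the conformal factor.}
We use classical potential theory for the kernel $|x|^{2-n}$; see \cite{Lan}. Let $B$ have generation $k$. Consider the probability measure on $E\cap B$ which gives mass $P_k/P_j$ to each descendant of generation $j$. Let $x\in E\cap B$, and let $B_j$ be the ball of generation $j$ containing $x$. For $j\geq k$, the set $E\cap B_j\setminus B_{j+1}$ has mass $\simeq P_k/P_j$, and its points are at distance $\simeq r_j$ from $x$. So the potential of this measure is $\simeq P_k\sum_{j\geq k}a_j$ everywhere on $E\cap B$. By \eqref{eq:tail},
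\begin{equation}\label{eq:cap}
\capa(E\cap B)\simeq\theta_k\,r_k^{n-2}.
\end{equation}
By \eqref{eq:theta} and Wiener's criterion, every point of $E\cap B$ is regular. Hence the equilibrium potential $u_B$ of $E\cap B$ is continuous and equals $1$ on $E\cap B$. By \eqref{eq:cap}, $u_B\leq C\theta_k$ on $\Omega_B$.

Let $w=1-u_{B_0}$. It satisfies (1) with $c=\capa(E)$, and $\int|Dw|^2<\infty$. The maximum principle in $B\setminus E$ gives $w\geq(\min_{\partial B}w)(1-u_B)$. Since $\Omega_B$ contains the boundaries of the children of $B$, induction and \eqref{eq:theta} give
\[
w\geq\prod_{j\leq k}(1-C\theta_j)\geq(e\sigma_k)^{-2C\delta}\qquad\text{on }\Omega_B .
\]
Put $\rho=w^{2/(n-2)}\leq1$. For small $\delta$ we conclude that
\begin{equation}\label{eq:lower}
w\rho\geq\tfrac12\sigma_k^{-1}\qquad\text{on }\Omega_B .
\end{equation}

Let $\mu$ be the equilibrium measure of $E$, and let $B_0\supset\dots\supset B_k=B$ be the ancestors of $B$. The potential of $\mu|_{B_j}$ is at most $1$, so $\mu(B_j)\leq\capa(E\cap B_j)$. The distance from $\Omega_B$ to $E\cap B_j\setminus B_{j+1}$ is at least $r_j/C$ for $j<k$, and its distance to $E\cap B_k$ is at least $r_k/C$. By \eqref{eq:cap} and Lemma \ref{lem:seq}, on $\Omega_B$,
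\[
r_k|Dw|\leq Cr_k\sum_{j\leq k}\mu(B_j)\,r_j^{1-n}\leq C\sum_{j\leq k}\theta_jL^{j-k}\leq C\delta\,\frac{\omega(r_k)}{\sigma_k}.
\]
With \eqref{eq:lower}, this gives $r_k|D\log\rho|\leq C\delta\rho\,\omega(r_k)\leq C\delta$.

Let $\rho_B$ be the value of $\rho$ at some point of $\partial B$, and put $\epsilon_B=r_k\sup_{\Omega_B}|D\log\rho|$. We have shown that
\begin{equation}\label{eq:osc}
|\rho/\rho_B-1|\leq C\epsilon_B\ \text{ on }\Omega_B,\qquad\epsilon_B\leq C\delta\rho_B\,\omega(r_k)\leq C\delta\,\omega(\rho_Br_k).
\end{equation}
The last inequality uses concavity of $\omega$. In particular $|\rho_{B'}/\rho_B-1|\leq C\epsilon_B$ for each child $B'$.

\smallskip\noindent\underline{Step 3: the change of coordinates.}
We shrink each ball $B$ by the factor $\rho_B$. Define similarities
\[
F_B(x)=y_B+\rho_B(x-x_B),\qquad y_{B_0}=0,\quad y_{B'}=F_B(x_{B'}).
\]
Let $\xi$ be a smooth function equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$. Put $F=F_{B_0}$ outside $B_0$, and on $\Omega_B$ put
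\[
F(x)=F_B(x)+\sum_{B'}\xi\Big(\frac{|x-x_{B'}|}{r_{k+1}}\Big)(\rho_{B'}-\rho_B)(x-x_{B'}).
\]
Then $F=F_B$ near every sphere $\partial B$, so $F$ is smooth off $E$. Near each child, $F$ is a radial map from the center $x_{B'}$ to the center $y_{B'}$. For small $\delta$ its radial profile has positive derivative, by \eqref{eq:osc}. Hence $F$ maps $\Omega_B$ diffeomorphically onto $\overline{F_B(B)}\setminus\bigcup F_{B'}(B')$.

So $F$ is a diffeomorphism onto $\R^n\setminus\tilde E$, where $\tilde E$ is the Cantor set determined by the nested balls $F_B(B)$. This set has measure zero, since $P_kr_k^n\leq(8L^{-3/4})^k\to0$. On $F(\Omega_B)$ we have $d:=\dist(\cdot,\tilde E)\simeq\rho_Br_k$.

Put $H=\rho^{-1}DF$. By \eqref{eq:osc}, $|H-\id|+r_k|DH|\leq C\epsilon_B$ on $\Omega_B$. The metric $g=F_*(\rho^2\euc)$ has matrix $(HH^T)^{-1}\circ F^{-1}$. Therefore
\begin{equation}\label{eq:g}
|g-\euc|+d\,|Dg|\leq C\epsilon_B\leq C\delta\,\omega(d)\qquad\text{on }F(\Omega_B).
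\end{equation}
Set $g=\euc$ on $\tilde E$. For small $\delta$, $g$ is uniformly positive definite, and Lemma \ref{lem:mod} gives $g\in C^\omega$.

\smallskip\noindent\underline{Step 4: energy and capacity.}
On $\Omega_B$ we have $\rho_B^{n-2}\simeq w^2$. Let $\Omega_B^+$ be the $r_{k+1}/4$-neighborhood of $\Omega_B$. By \eqref{eq:g} and the mean value inequality,
\[
\int_{F(\Omega_B)}|Dg|^2\leq C\epsilon_B^2(\rho_Br_k)^{n-2}\leq Cr_k^n\sup_{\Omega_B}|Dw|^2\leq C\int_{\Omega_B^+}|Dw|^2 .
\]
The sets $\Omega_B^+$ have bounded overlap: those of one generation are disjoint, and $\dist(\cdot,E)\simeq r_k$ on $\Omega_B^+$. So $Dg$ is square integrable on $F(B_0\setminus E)$.

Let $\eta_s=(1-\xi(w/s))\circ F^{-1}$. This vanishes near $\tilde E$, because $w$ is continuous and zero on $E$, and it tends to $1$ off $\tilde E$. Moreover,
\[
\int|D\eta_s|^2\leq C\int|d\eta_s|_g^2\,dv_g=C\int w^2\,|D(\xi(w/s))|^2\,dx\leq C\int_{\{s<w<2s\}}|Dw|^2\longrightarrow0 .
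\]
This proves (3). It also shows that the smooth tensors $\eta_sg$ converge in $W^{1,2}_{\mathrm{loc}}$. Their limit is $g$, which completes the proof of (2).
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Main Theorem 1]
Take $G(t)=\psi_t^*g(t)$ from Section 3. By \eqref{eq:omega} and Lemma \ref{lem:gauge}, $G(t)\to\psi^*g_0$ uniformly and (i) holds. The metric $h$, and hence all constants, are controlled by the stated quantities.

If $\omega(r)=r^\alpha$, then $\omega^*(r)\leq Cr^\alpha$. The chain rule, \eqref{eq:omega} and Lemma \ref{lem:gauge} give $|\hat\nabla^kG|\leq K_kt^{(\alpha-k)/2}$ for $k\geq1$. By (i), $|\partial_tG|\leq Ct^{\alpha/2-1}$, which is the H\"older bound in time. For the bound in space, compare $G(x,t)$ and $G(y,t)$ with their values at time $\max(t,d(x,y)^2)$. This proves (ii).

For (iii), mollify $\psi'$ to obtain a smooth family of diffeomorphisms $\chi_t$ converging to $\psi'$ in $C^1$. Then $(\chi_t)_*G'(t)\to g_0$ uniformly. So $(G',\psi')$ is a regularizing Ricci flow, and Theorem \ref{thm:BG} applies.
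\end{proof}

\begin{proof}[Proof of Main Theorem 2]
In case (b) we may assume $p<\infty$. By Theorem \ref{thm:BG} it suffices to consider the flow of Proposition \ref{prop:RDT}, which satisfies \eqref{eq:hyp}. By \eqref{eq:omega}, $|Rm|\leq C\omega(\sqrt t)/t$ and $t^{k/2}|\hat\nabla^kg|\to0$ uniformly. So each hypothesis of the theorem implies the corresponding hypothesis of Proposition \ref{prop:pres}. Beyond time $T$, Hamilton's maximum principle applies.
\end{proof}

\begin{proof}[Proof of Main Theorem 3]
(iii) Take $g$ from Proposition \ref{prop:ex}. Off $\tilde E$ it is isometric to $w^{4/(n-2)}\euc$. So it is scalar-flat there, and asymptotically flat with mass $-2c<0$. Its scalar curvature distribution has the form $f\mapsto\int(X\cdot Df+Yf)$ with $X\in L^2_{\mathrm{loc}}$ and $Y\in L^1_{\mathrm{loc}}$. This vanishes on $\eta_sf$ for every test function $f$. Letting $s\to0$ and using (3), we see that it vanishes on $f$.

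(ii) We flatten the end as in Lohkamp \cite{Loh}. Let $\phi$ be a smooth, concave, nondecreasing function on $[0,1]$ which is the identity on $w(\overline{B_0})$ and constant near $1$. Put
\[
g_0=F_*\big(\phi(w)^{4/(n-2)}\euc\big).
\]
This equals $g$ near $\tilde E$ and is a constant multiple of $\euc$ outside a compact set. So it defines a metric in $C^\omega\cap W^{1,2}$ on a large torus. Off $E$ we have $\Delta\phi(w)=\phi''(w)|Dw|^2\leq0$, and this is not identically zero. Hence the distributional scalar curvature of $g_0$ is nonnegative and nonzero.

The function $\min R(G(t))$ is nondecreasing. Suppose that it is bounded below by $-K$, and let $R_-=\max(-R,0)$. Lemma \ref{lem:zero} gives $\int R_-\to0$ as $t\to0$. Since $(\partial_t-\Delta)R\geq0$,
\[
\frac d{dt}\int R_-\leq\int R_-^2\leq K\int R_- .
\]
So $R\geq0$ for all $t$. A smooth metric on $\T^n$ with $R\geq0$ is flat \cite{SY,GL}. Then Lemma \ref{lem:cont} shows that $g_0$ has zero scalar curvature, a contradiction.

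(i) Let $g_2$ be a metric on $\T^2$ which near one point is given in polar coordinates by
\[
g_2=dr^2+\frac{r^2}{(1+\omega(r))^2}\,d\vartheta^2 ,
\]
and is locally Lipschitz away from that point. By Lemma \ref{lem:mod}, $g_2\in C^\omega$. Let $g_0$ be the product of $g_2$ with a flat $\T^{n-2}$, and suppose that a pair $(G,\psi)$ exists for $g_0$.

Let $(G_2,\chi)$ be the canonical flow from $g_2$. Its product with the flat torus is a regularizing flow from $g_0$, and so is $(G,\psi)$, as in the proof of Main Theorem 1. By Theorem \ref{thm:BG}, $\chi$ is a $C^1$ diffeomorphism and $G_2(t)\to\chi^*g_2$ uniformly. Ricci flow on a surface preserves the conformal class. So $\chi^*g_2$ is conformal to a smooth metric, and $g_2$ has a $C^1$ conformal chart $z$ centered at $r=0$. In particular $|z|/r$ is bounded above and below.

On the punctured disc,
\[
\zeta=\exp\Big(-\int_r^1\frac{1+\omega(s)}s\,ds+i\vartheta\Big)
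\]
is also a $C^1$ conformal coordinate. Thus $\zeta$ is a bounded injective holomorphic function of $z$ or $\bar z$. It extends across $0$ with nonzero derivative, so $|\zeta|/r$ is bounded below. But $|\zeta|/r=\exp(-\int_r^1\omega(s)s^{-1}ds)\to0$, a contradiction.
\end{proof}

The cutoff argument in (iii) applies to every component of the curvature tensor. In dimension four, a locally conformally flat metric with $R\geq0$ is weakly PIC. So for $n=4$ the metric in (ii) is weakly PIC in the sense of distributions, while its flow is not.

\begin{proof}[Proof of Main Theorem 4]
We first straighten the normal direction. In a smooth collar with coordinates $(y,x)\in\partial M\times[0,1)$, the $g_0$-normal is spanned by $\partial_x+Y$, where $Y\in C^\omega$ is tangent to $\partial M$. Let $Y^x$ be the mollification of $Y$ at scale $x$. With $\xi$ as in Section 5 and $x_0$ small, put
\[
\Psi(y,x)=\big(\exp_y(x\,\xi(x/x_0)\,Y^x(y)),\ x\big),
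\]
and let $\Psi$ be the identity outside the collar. The estimates \eqref{eq:moll} also hold for derivatives in the scale parameter. They show that $\Psi$ is $C^1$-close to the identity on each slice, so it is a $C^1$ diffeomorphism. They also give $|d\Psi(y,x)-d\Psi(y,0)|+x|D^2\Psi|\leq C\omega(x)$, and $d\Psi(\partial_x)=\partial_x+Y$ on $\partial M$. By Lemma \ref{lem:mod}, $d\Psi\in C^\omega$. Replacing $g_0$ by $\Psi^*g_0$, and later $\psi$ by $\Psi\circ\psi$, we may assume that $\partial_x$ is normal.

The doubled metric $\tilde g_0$ then lies in $C^\omega$. Carry out Section 3 on the double, with the mollifications averaged over the reflection. Then $g(t)$ is invariant under the reflection, and $\psi_t$ commutes with it and preserves each half. So $\partial M$ is totally geodesic for $G(t)$, and restriction gives the required pair.

Let $(G',\psi')$ be another pair such that $G'$ doubles smoothly. The differential of $\psi'$ takes normals to normals, so the double of $\psi'$ is a $C^1$ diffeomorphism. Identify the two doubles by a smooth approximation of it. Uniqueness then follows from Main Theorem 1(iii).

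Now let $g_0$ be smooth, and use Fermi coordinates, in which $g_0=dx^2+\gamma_x$ and $A=-\frac12\partial_x\gamma|_{x=0}$. The double $dx^2+\gamma_{|x|}$ is Lipschitz, so Main Theorem 2 applies. The second derivative $\partial_x^2\gamma$ enters the curvature only through the term $-\frac12\partial_x^2\gamma(X,Y)$ in $Rm(X,\partial_x,Y,\partial_x)$. The singular part of $\partial_x^2\gamma_{|x|}$ is $-4A\,\delta_{x=0}$. Therefore, with $b=b_{\tilde g_0}$,
\[
\cR(\tilde g_0,V)=\int_{\tilde M\setminus\partial M}\langle Rm-\kappa I,bV\rangle\,dv+2\int_{\partial M}\langle A^\sharp,bV\rangle\,d\sigma ,
\]
where $\tilde M$ is the double. The measures $dv$ and $d\sigma$ are mutually singular. So this is nonnegative for all admissible $V$ if and only if $Rm(g_0)\in\cC$ and $A^\sharp\in\cK$.
\end{proof}

\begin{remark}\label{rem:five}
For complex vectors $z,z'$, put $v=g_0(z',\nu)z-g_0(z,\nu)z'$, which is tangential. Then $A^\sharp(z,z',\bar z,\bar z')=A(v,\bar v)$.

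If $A\geq0$, then $A^\sharp$ has nonnegative curvature operator, and so it is weakly PIC2 and PIC1. For $n\geq3$, each of these three conditions implies $Ric\geq0$, and the tangential part of $Ric(A^\sharp)$ is $A$. So each is equivalent to convexity. For $n\geq4$, as $z,z'$ range over bases of totally isotropic planes, $v$ ranges over the tangential isotropic vectors. So $A^\sharp$ is weakly PIC exactly when $\partial M$ is two-convex. Finally, the scalar curvature of $A^\sharp$ is $2\operatorname{tr}A$, which gives mean convexity.

Strict positivity, as in \cite{Chow}, follows from Main Theorem 4 and the strong maximum principle, because $g(t)\to g_0$ smoothly away from $\partial M$ by interior parabolic regularity.
\end{remark}

\end{document}
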